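# Squeezing and full three-mode entanglement in a contradirectional nonlinear optical coupler beyond first order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the contradirectional coupler formed by a linear waveguide and a waveguide with second harmonic generation. The known fully quantum solution is of first order in the nonlinear coupling. It shows no squeezing, antibunching or entanglement of the harmonic mode, and nothing nonclassical without a harmonic seed. We go beyond it in two regimes. For weak fields we prove that the output is fully (genuinely) three-mode entangled for every length, linear coupling and phase mismatch. This holds for every non-vacuum coherent input, apart from at most four amplitude ratios in the unseeded case. For bright fields we keep all orders of the nonlinearity, including pump depletion, and linearize only the noise. Full entanglement then holds for almost every input. With phase matching and in-phase inputs, all three modes are squeezed at every length and power, and each mode with a nonzero mean field shows squeezing and antibunching of all orders. We also solve in closed form an operating point at which the counter-propagating beam is completely converted. There all three pairs of modes are entangled, and the variance of the forward fundamental mode falls as the inverse fourth power of the length.

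## 1 Introduction

Squeezed and entangled light is the basic resource of continuous variable quantum information [1]. Nonlinear couplers are attractive sources of such light because they generate it and distribute it among modes in one integrated element. We consider the asymmetric coupler in which a linear waveguide (mode $a$) is coupled to a quadratic waveguide carrying a fundamental mode $b_1$ and its second harmonic $b_2$. Mode $a$ travels against the other two.

This device was first treated with a classical harmonic pump or in the short-length approximation [2, 3], and its phase properties were studied in [4]. Thapliyal, Pathak, Sen and Peřina [5] quantized all three modes and solved the equations for any length, to first order in the nonlinear coupling $\Gamma$ (see also [6]). They found lower and higher order squeezing, antibunching and entanglement in $a$ and $b_1$. However, all their witnesses vanish for $b_2$ alone and for the cut $ab_1|b_2$, so a fully entangled state was not obtained. Every witness also vanishes when the harmonic is not seeded.

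More is known about related systems. In a single quadratic medium the harmonic becomes nonclassical at higher orders of the short-time expansion [7], and the linearized noise is known at arbitrary depletion [8]. Linearization has also been applied to corrugated waveguides with backward waves [9]. For the symmetric codirectional coupler, Barral et al. found squeezed harmonics and four-mode entanglement numerically [10], and obtained analytic solutions for supermode excitation [11]. Hanapi et al. studied squeezing and antibunching in quadratic couplers by perturbation theory and positive-$P$ simulation [12]. To our knowledge, neither full entanglement nor squeezing at arbitrary depletion has been proved for the contradirectional coupler.

Here we prove both, working in two regimes.

- **Weak fields.** The input amplitudes are fixed and $\Gamma$ is small, as in [5]. Nothing is linearized.
- **Bright fields.** The products of $\Gamma$ with the input amplitudes are arbitrary. The mean fields are treated exactly and the noise is linearized, as in [8–10].

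Section 2 gives the model and its solutions. Section 3 collects the criteria of nonclassicality, Section 4 applies them, and Section 5 concludes.

## 2 The model and the solution

The momentum operator is [3, 5]

$$G=-\hbar k\,ab_1^\dagger-\hbar\Gamma\, b_1^2b_2^\dagger e^{i\Delta kz}+{\rm h.c.},\tag{1}$$

and the sign of $da/dz$ is reversed in the Heisenberg equations. We absorb the phases of $k$ and $\Gamma$ into the modes, so that $k,\Gamma>0$. We measure $z$ in units of $1/k$ and, for a coupler of length $L>0$, put

$$\ell=kL,\qquad q=\Delta k/k,\qquad \varepsilon=\Gamma/k .$$

For $(A_1,A_2,A_3)=(-ia,\,b_1,\,ib_2)$ the equations of [5] read

$$A_1'=A_2,\qquad A_2'=A_1-2\varepsilon e^{-iqz}A_2^\dagger A_3,\qquad A_3'=\varepsilon e^{iqz}A_2^2 .\tag{2}$$

The inputs and outputs are

$$c=(A_1(\ell),A_2(0),A_3(0)),\qquad d=(A_1(0),A_2(\ell),A_3(\ell)).\tag{3}$$

Thus the indices $1,2,3$ refer to $a,b_1,b_2$. The input state is $\psi=|\alpha\rangle|\beta\rangle|\gamma\rangle$, so that $c_j\psi=\lambda_j\psi$ with $\lambda=(-i\alpha,\beta,i\gamma)$. We write $\delta O=O-\langle O\rangle$, $N_j=d_j^\dagger d_j$ and $C_{ij}=\langle\delta d_i\delta d_j\rangle$. Integrals without limits run over $[0,\ell]$.

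The classical version of (2) conserves $-|A_1|^2+|A_2|^2+2|A_3|^2$. It also conserves the two-form $-dA_1\wedge dA_1^*+dA_2\wedge dA_2^*+dA_3\wedge dA_3^*$. Equating their values at the two ends shows that the map $c\mapsto d$ is canonical (cf. [13]) and conserves

$$K=c_1^\dagger c_1+c_2^\dagger c_2+2c_3^\dagger c_3 .$$

The equations are covariant under $(A_1,A_2,A_3)\to(e^{i\phi}A_1,e^{i\phi}A_2,e^{2i\phi}A_3)$. A quantity that acquires the factor $e^{in\phi}$ is said to have charge $n$.

### 2.1 Weak fields

For $\varepsilon=0$ the fundamental outputs are

$$B_1=c_1\,{\rm sech}\,\ell-c_2\tanh\ell,\qquad B_2=c_1\tanh\ell+c_2\,{\rm sech}\,\ell .$$

Their means $\mu=(\mu_1,\mu_2)^T$ satisfy $|\mu|^2=|\alpha|^2+|\beta|^2$. The field $A_2(z)$ equals

$$Y(z)=u_1B_1+u_2B_2,\qquad u_1=-\frac{\sinh(\ell-z)}{\cosh\ell},\qquad u_2=\frac{\cosh z}{\cosh\ell}.\tag{4}$$

At fixed inputs, a source $\rho(z)$ in the second equation of (2) changes $d_j$ by $\int u_j\rho\,dz$ for $j=1,2$. It changes $A_2(z)$ by $\int\mathcal G(z,s)\rho(s)\,ds$, where

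$$\mathcal G(z,s)=\frac1{\cosh\ell}\begin{cases}\cosh(\ell-z)\cosh s,& z>s,\\ -\sinh z\,\sinh(\ell-s),& z<s.\end{cases}$$

The addition formulas give

$$\mathcal G(z,s)+\mathcal G(s,z)=\sum_{j=1}^2u_j(z)u_j(s)=\frac{\cosh(\ell-z-s)}{\cosh\ell}.\tag{5}$$

Iterating the classical equations yields $d_j=\sum_n\varepsilon^nd_j^{(n)}$, where $d_j^{(n)}$ is a homogeneous polynomial of degree $n+1$ in $c,c^*$.

By (5), $[Y(z),Y^\dagger(z)]\ne1$ inside the coupler. The interior fields are therefore not canonical, and beyond first order an operator ordering must be supplied. Our results do not depend on this choice. Fix any $N\ge4$. We call a family of unitary operators $U(\varepsilon)$, with $d_j=U^\dagger c_jU$, a *quantum solution* if it has the following properties.

1. $U$ commutes with $K$.
2. $U$ is smooth in $\varepsilon$, and each derivative is bounded by a polynomial in $K$, locally uniformly in $\varepsilon$.
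3. For $n\le N$, the coefficient of $\varepsilon^n$ in $d_j$ is the normally ordered $d_j^{(n)}$, plus possibly terms whose degree is lower by $2,4,\dots$

Property 3 allows for any reordering. The commutation relations and the constant of motion hold exactly. Since $K$ has finite moments in $\psi$, property 2 justifies the Taylor remainders below.

Such solutions exist. The classical map $\Phi_\varepsilon:c\mapsto d$ is canonical, so $(\partial_\varepsilon\Phi_\varepsilon)\circ\Phi_\varepsilon^{-1}$ is a Hamiltonian vector field. Its Hamiltonian is $\sum\varepsilon^nH_n$, with $H_n$ real, of degree $n+3$ and of charge zero. Solve

$$i\partial_\varepsilon U=\sum_{n<N}\varepsilon^n:\!H_n\!:U$$

in each finite-dimensional eigenspace of $K$, starting from the linear coupler. Property 1 is immediate, and property 2 follows from Duhamel's formula. Property 3 holds because the top-degree part of a commutator of polynomials is given by their Poisson bracket.

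For every quantum solution, two iterations of (2) give

$$\begin{aligned}
d_j&=B_j-2\varepsilon\sum_iF_{ji}B_i^\dagger c_3+\varepsilon^2\Big[4\sum_iT_{ij}^*\,c_3^\dagger c_3B_i-2\sum_{i,m,n}S_{ji,mn}B_i^\dagger B_mB_n\Big]+\dots,\\
d_3&=c_3+\varepsilon\sum_{i,j}F_{ij}^*B_iB_j-4\varepsilon^2\sum_{i,j}T_{ij}B_i^\dagger B_jc_3+\dots
\end{aligned}\tag{6}$$

Here $i,j,m,n\in\{1,2\}$. The dots stand for $O(\varepsilon^3)$ and for ordering terms of order $\varepsilon^2$ that are linear in the annihilation operators. The coefficients are

$$\begin{aligned}
F_{ij}&=\int e^{-iqz}u_iu_j\,dz,\qquad T_{ij}=\iint e^{iq(z-s)}u_i(s)\,\mathcal G(z,s)\,u_j(z)\,ds\,dz,\\
S_{ij,mn}&=\int dz\int_0^zds\;e^{-iq(z-s)}u_i(z)u_j(z)u_m(s)u_n(s).
\end{aligned}\tag{7}$$

The terms up to first order are the solution of [5]. Acting on $\psi$, the ordering terms drop out of the fluctuations:

$$\begin{aligned}
\delta d_j\psi&=-2\varepsilon\lambda_3\sum_iF_{ji}\,\delta B_i^\dagger\psi+O(\varepsilon^2)\qquad(j=1,2),\\
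\delta d_3\psi&=-4\varepsilon^2\lambda_3\sum_i(T\mu)_i\,\delta B_i^\dagger\psi+O(\varepsilon^3).
\end{aligned}\tag{8}$$

The vectors $\delta B_i^\dagger\psi$ are orthonormal, and $\delta d_i^\dagger\psi=\delta B_i^\dagger\psi+O(\varepsilon)$. Hence

$$C_{12}=-2\varepsilon\lambda_3F_{12}+O(\varepsilon^2),\qquad C_{j3}=-4\varepsilon^2\lambda_3(T\mu)_j+O(\varepsilon^3).\tag{9}$$

For $\gamma=0$ the same calculation gives

$$C_{12}=-2\varepsilon^2\sum_{m,n}S_{12,mn}\,\mu_m\mu_n+O(\varepsilon^3).\tag{10}$$

### 2.2 Bright fields

The scaled classical fields $(x,y,w)=\varepsilon(A_1,A_2,A_3)$ have inputs $\varepsilon\lambda$ and obey

$$x'=y,\qquad y'=x-2e^{-iqz}y^*w,\qquad w'=e^{iqz}y^2 .\tag{11}$$

The conservation law gives $|x'|^2\le|x|^2+{\rm const}$. So each initial value $\zeta=(x(0),y(0),w(0))\in\mathbb C^3$ defines a solution on all of $[0,\ell]$, and this solution is real-analytic in $\zeta$.

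Every input is attained. Indeed, $|x(\ell)|^2\ge|x(0)|^2-|y(0)|^2-2|w(0)|^2$, and this remains true when the nonlinear terms are multiplied by $t\in[0,1]$. The map $x(0)\mapsto x(\ell)$ is thus properly homotopic to the affine bijection found at $t=0$. It has degree one and is therefore onto.

We call a solution *regular* if the real Jacobian determinant $\Delta(\zeta)$ of the map from $\zeta$ to the inputs is nonzero. Linearizing about a regular solution gives

$$\delta d=J\,\delta c+\tilde J\,\delta c^\dagger,\qquad J=\partial d/\partial c,\qquad \tilde J=\partial d/\partial c^* .\tag{12}$$

This transformation is canonical, so the output is a pure Gaussian state, with $C=J\tilde J^T$.

The two regimes are related as follows. For normally ordered polynomials in a coherent state,

$$\langle\mathcal{PQ}\rangle-\langle\mathcal P\rangle\langle\mathcal Q\rangle=\sum_{|r|\ge1}\frac{\partial_\lambda^r\mathcal P\;\partial_{\lambda^*}^r\mathcal Q}{r!}.$$

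For $n\le N$, the coefficient of $\varepsilon^n$ in $C_{ij}$ or in $\langle\delta d_i^\dagger\delta d_j\rangle$ therefore has terms of degree $n,n-2,\dots$ in $\lambda,\lambda^*$. The terms of degree $n$ come from $|r|=1$ and the classical polynomials, so they are exactly those given by (12). We call this the *degree rule*. It shows that (12) sums, to all orders in $\Gamma$, the terms that dominate at large photon number.

### 2.3 Phase-matched coupler with in-phase inputs

We now let $q=0$. We call the input *in phase* if, after a phase rotation, all $\lambda_j\ge0$ and $(\lambda_1,\lambda_2)\ne(0,0)$. This includes ordinary harmonic generation ($\alpha=\gamma=0$) and the case $\beta=\gamma=0$, which is called spontaneous in [5].

For a real solution of (11), the real parts $\xi$ and imaginary parts $\eta$ of a perturbation decouple:

$$\begin{aligned}
\xi_1'&=\xi_2,&\xi_2'&=\xi_1-2w\xi_2-2y\xi_3,&\xi_3'&=2y\xi_2,\\
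\eta_1'&=\eta_2,&\eta_2'&=\eta_1+2w\eta_2-2y\eta_3,&\eta_3'&=2y\eta_2 .
\end{aligned}\tag{13}$$

With $Q(\xi,\eta)=-\xi_1\eta_1+\xi_2\eta_2+\xi_3\eta_3$, differentiation gives

$$Q(\xi,\eta)'=0,\qquad Q(\xi,\xi)'=-4w\xi_2^2,\qquad Q(\eta,\eta)'=4w\eta_2^2 .\tag{14}$$

With inputs and outputs arranged as in (3), we have $Q(\xi,\eta)\big|_0^\ell=\xi_{\rm out}\cdot\eta_{\rm out}-\xi_{\rm in}\cdot\eta_{\rm in}$.

*Uniqueness.* Since $w'=y^2$, we have $w\ge0$. For $\xi(0)=(1,0,0)$, Eq. (14) gives $\xi_1^2\ge1$, and hence $\xi_1\ge1$, throughout. Thus $\partial x(\ell)/\partial x(0)\ge1$, and there is exactly one real solution for each in-phase input.

*Positivity.* The system $x'=y$, $y'=x-2wy$ has positive off-diagonal coefficients. A nonzero vector in either closed quadrant $x,y\ge0$ or $x,y\le0$ therefore enters the interior of that quadrant and stays there. If $y(0)=0$, then $x(\ell)>0$ forces $x(0)>0$. If $y(0)>0$, then at a first zero of $y$ we would have $x=y'<0$, which contradicts $x(\ell)\ge0$. In both cases $y>0$ and $w>0$ on $(0,\ell]$.

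*Regularity.* Translations and phase rotations supply the particular solutions $\xi=(y,y',y^2)$ and $\eta=(x,y,2w)$. By the first of these and (14),

$$\kappa=-y\eta_1+y'\eta_2+y^2\eta_3$$

is constant for every solution $\eta$. For $\theta=\eta_2/y$ and $m=2w\theta-\eta_3$, Eq. (13) becomes

$$\theta'=m-\kappa/y^2,\qquad m'=2w\theta' .\tag{15}$$

Take $\eta(0)=(1,0,0)$, so that $\kappa=-y(0)\le0$. The limit $\theta(0^+)$ is $0$ if $y(0)>0$ and $1/x(0)$ if $y(0)=0$. In both cases $\theta(0^+)\ge0$ and $m(0^+)\ge0$. Then (15) gives $m\ge0$ and $\theta\ge0$ throughout, so $\eta_1(\ell)\ge1$. Together with $\xi_1(\ell)\ge1$, this shows that the solution is regular at every power.

*Covariance.* Write $\xi_{\rm out}=M\xi_{\rm in}$. The first identity in (14) gives $\eta_{\rm in}=M^T\eta_{\rm out}$. The quadratures $X_j=d_j+d_j^\dagger$ and $P_j=-i(d_j-d_j^\dagger)$ therefore have covariance matrices $V=MM^T$ and $V^{-1}$, with no symmetrized cross-correlation.

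Let $h_j(z)$ be the component $\eta_2$ of the solution whose output is the $j$-th unit vector. Integrating the last identity in (14) gives

$$V_{ij}=\delta_{ij}-4\int w\,h_ih_j\,dz .\tag{16}$$

### 2.4 An exactly solvable operating point

For $q=0$, Eq. (11) has the solution $x=z/\sqrt2$, $y=1/\sqrt2$, $w=z/2$. Its inputs are

$$\alpha=\frac{ik^2L}{\sqrt2\,\Gamma},\qquad\beta=\frac{k}{\sqrt2\,\Gamma},\qquad\gamma=0 .\tag{17}$$

The mean output of $a$ vanishes, that of $b_1$ equals its input, and the harmonic carries $|\alpha|^2/2$ photons. The counter-propagating beam is thus completely converted, whatever the length.

Substitution shows that the general solution for $\xi$ in (13) is

$$\xi=(v+\sqrt2\,v_0,\;v',\;\sqrt2\,v+v_0),$$

where $v_0$ and $v'+zv$ are constants. Put

$$g=e^{-\ell^2/2},\qquad p=g\int e^{z^2/2}dz .$$

Expressing the three integration constants through the inputs, we obtain

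$$M=\frac1{2-g}\begin{pmatrix}1&-p&\sqrt2(1-g)\\ \ell g&2-g-2\ell p&-\sqrt2\,\ell g\\ \sqrt2(1-g)&\sqrt2\,p&g\end{pmatrix}.\tag{18}$$

## 3 Criteria of nonclassicality

In our normalization a coherent state has unit quadrature variance. A mode is squeezed if $(\Delta X_j)^2<1$, and a compound mode is squeezed if $(X_i+X_j)/\sqrt2$ has variance below 1. Higher order squeezing in the sense of Hong and Mandel [14] means $\langle(\delta X_j)^{2n}\rangle<(2n-1)!!$. Hillery's amplitude powered squeezing [15] means

$$\mathcal A_j(n)=(\Delta Z_1)^2-\tfrac12|\langle[Z_1,Z_2]\rangle|<0,\tag{19}$$

where $Z_1,Z_2$ are Hermitian and $Z_1+iZ_2=d_j^n$. Following [5, 16], we define antibunching of order $n\ge2$ and intermodal antibunching by

$$D_j(n)=\langle d_j^{\dagger n}d_j^n\rangle-\langle N_j\rangle^n<0,\qquad D_{ij}=\langle\delta N_i\,\delta N_j\rangle<0 .\tag{20}$$

A pure three-mode state is *fully entangled* if it is not a product across any of the three cuts. Being pure, it is then not a mixture of biseparable states either. If $C_{ij}\ne0$, a pure state is entangled across both cuts that separate $i$ from $j$.

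For the reduced state of two modes we use the second Hillery–Zubairy criterion [17]. Local displacements preserve separability, so it may be applied to the fluctuations. Modes $i$ and $j$ are thus entangled if

$$W_{ij}=\langle\delta d_i^\dagger\delta d_i\rangle\langle\delta d_j^\dagger\delta d_j\rangle-|C_{ij}|^2<0 .\tag{21}$$

For the states of Section 2.3 there is also a sign test. Let $\{i,j,l\}=\{1,2,3\}$, let $\hat V$ be the $(i,j)$ block of $V$, and put $e=(V_{il},V_{jl})^T$ and $\tau={\rm diag}(1,-1)$. The inverse of the $(i,j)$ block of $V^{-1}$ is $\hat V-ee^T/V_{ll}$. A separable state obeys the uncertainty relation after $P_j\to-P_j$ [18], which here requires

$$\hat V-\tau(\hat V-ee^T/V_{ll})\tau\ge0 .$$

The determinant of the left side is $-4(V_{ij}^2-V_{12}V_{13}V_{23}/V_{ll})$. Hence all three pairs are entangled if

$$V_{12}V_{13}V_{23}<0 .\tag{22}$$

Our last criterion is exact for any unitary that conserves $K$. It combines Hillery's use of conservation laws to prove nonclassicality [19] with the argument behind Raikov's theorem on the Poisson law [20]. Suppose that the output is a product across $ab_1|b_2$. Then the generating functions $f_1(s)=\langle s^{N_1+N_2}\rangle$ and $f_2(s)=\langle s^{N_3}\rangle$ satisfy

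$$f_1(s)f_2(s^2)=\langle s^K\rangle=\exp\big[|\mu|^2(s-1)+|\gamma|^2(s^2-1)\big].$$

For $s\ge1$ both factors are at least 1, so each is bounded by the right side. Their Taylor coefficients are nonnegative. Both are therefore entire, and $f_2$ has order at most one and no zeros. Hadamard's factorization theorem gives $f_2(s)=e^{\langle N_3\rangle(s-1)}$, and so

$$f_1(s)=\exp\big[|\mu|^2(s-1)+\nu(s^2-1)\big],\qquad\nu=|\gamma|^2-\langle N_3\rangle .\tag{23}$$

Since $f_1\ge1$ as $s\to\infty$, we must have $\nu\ge0$. Consequently $b_2$ is entangled with $ab_1$, at any coupling and photon number, whenever

$$\langle N_3\rangle>|\gamma|^2 .\tag{24}$$

## 4 Nonclassicality in the contradirectional coupler

### 4.1 Single-mode and intermodal squeezing

Let $q=0$ and let the input be in phase. For a real unit vector $r$, Eq. (16) gives

$$\Big(\Delta\sum_jr_jX_j\Big)^2=1-4\int w\Big(\sum_jr_jh_j\Big)^2dz\le1 .\tag{25}$$

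Since $w>0$, equality requires $\eta_2\equiv0$ for the solution with output $r$. By (13), $\eta_1$ and $\eta_3$ are then constant and $\eta_1=2y\eta_3$, so $y$ is constant. Equation (11) then gives $x=2wy$, and differentiating gives $y=1/\sqrt2$. Thus $r\propto(\sqrt2,0,1)$, which is neither a single-mode nor a compound-mode direction. We have proved the following.

**Result 1.** *For bright in-phase inputs and $\Delta k=0$, the modes $a,b_1,b_2$ and the compound modes $ab_1,ab_2,b_1b_2$ are simultaneously squeezed, at every length and every input power.*

The squeezing of $b_2$ persists for weak fields. Let $\bar Y=\langle Y\rangle$. Expanding (13) gives $h_3=\varepsilon\chi+O(\varepsilon^2)$, where

$$\chi''-\chi=-2\bar Y',\qquad\chi'(0)=-2\bar Y(0),\qquad\chi(\ell)=0 .$$

As $\bar Y$ is not constant, $\chi\not\equiv0$. Equation (16) now gives

$$(\Delta X_3)^2=\begin{cases}1-4\varepsilon^3|\gamma|\int\chi^2dz+O(\varepsilon^4),&\gamma\ne0,\\[2pt] 1-4\varepsilon^4\int dz\,\chi(z)^2\int_0^z\bar Y(s)^2ds+O(\varepsilon^5),&\gamma=0 .\end{cases}\tag{26}$$

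These expansions hold for every quantum solution, without linearization. To see this, write

$$(\Delta X_3)^2=1+2\,{\rm Re}\,C_{33}+2\|\delta d_3\psi\|^2 .$$

By (8), the last term is $O(\varepsilon^4)$, and it is $O(\varepsilon^6)$ if $\gamma=0$. The moment $C_{33}$ has charge 4, so its monomials have degree at least 2, and at least 4 if $\gamma=0$. By the degree rule, linearization misses no term at the orders displayed in (26).

At the operating point (17), Eq. (18) gives

$$V_{11}=1-\Lambda,\qquad V_{22}=\frac{3\ell^2g^2+(2-g-2\ell p)^2}{(2-g)^2},\qquad V_{33}=1-2\Lambda,\tag{27}$$

where $\Lambda=(1-g^2-p^2)/(2-g)^2$. Result 1 shows that $\Lambda>0$. For a long coupler $p=\ell^{-1}+\ell^{-3}+O(\ell^{-5})$, so

$$V_{11}\to\tfrac34,\qquad V_{22}=(kL)^{-4}\big[1+O(\ell^{-2})\big],\qquad V_{33}\to\tfrac12 .\tag{28}$$

The harmonic approaches the 3 dB of squeezing known for a single waveguide [8]. The squeezing of $b_1$ grows without bound while its mean field remains undepleted. Here the bright-field limit is taken before $\ell\to\infty$.

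### 4.2 Higher order squeezing

In the Gaussian state of Section 2.3, $\langle(\delta X_j)^{2n}\rangle=(2n-1)!!\,V_{jj}^n$. By Result 1, every mode shows Hong–Mandel squeezing of every order.

The output means $\bar d=(x(0),y(\ell),w(\ell))/\varepsilon$ are real. If $\bar d_j\ne0$, inserting $d_j^n=\bar d_j^n+n\bar d_j^{n-1}\delta d_j+\dots$ in (19) gives

$$\mathcal A_j(n)=-n^2\,\bar d_j^{\,2n-2}\int wh_j^2\,dz+O(\bar d_j^{\,2n-4}).\tag{29}$$

The leading term is strictly negative.

### 4.3 Lower order and higher order antibunching

The same expansion in (20) gives the leading terms $\binom n2\bar d_j^{\,2n-2}(V_{jj}-1)$ and $\bar d_i\bar d_jV_{ij}$. By (16),

$$D_j(n)=-2n(n-1)\,\bar d_j^{\,2n-2}\int wh_j^2\,dz+O(\bar d_j^{\,2n-4}),\qquad D_{ij}=\bar d_i\bar d_jV_{ij}+O(1).\tag{30}$$

Section 2.3 showed that $y(\ell)$ and $w(\ell)$ are always positive. This yields our second result.

**Result 2.** *Under the conditions of Result 1, $b_1$ and $b_2$ show antibunching and amplitude powered squeezing of every fixed order. So does $a$ whenever its mean output is nonzero, and in particular in the spontaneous case.*

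### 4.4 Intermodal and full three-mode entanglement

We first treat weak fields, with arbitrary mismatch and input phases. Three properties of the integrals (7) are needed, and each holds for all $\ell>0$ and all real $q$.

First, $F_{12}\ne0$. The function $f=-u_1u_2$ vanishes at $\ell$ and has $f'=-\cosh(\ell-2z)/\cosh^2\ell<0$. It is thus positive on $[0,\ell)$, which settles $q=0$. For $q\ne0$, integration by parts gives

$${\rm Im}\,F_{12}=\int f\sin qz\,dz=\frac1q\int(-f')(1-\cos qz)\,dz\ne0 .$$

Second, $F$ is invertible. The functions $u_1,u_2$ are linear combinations of $e^{\pm(z-\ell/2)}$. Comparing Wronskians shows that this change of basis has a determinant of modulus $1/(2\cosh\ell)$. Integrating the exponentials gives

$$|\det F|=\frac{\sinh^2\ell-(2/q)^2\sin^2(q\ell/2)}{(4+q^2)\cosh^2\ell}\ge\frac{\sinh^2\ell-\ell^2}{(4+q^2)\cosh^2\ell}.$$

Also $\|F\|\le\int(u_1^2+u_2^2)\,dz=\tanh\ell$. The smaller singular value of $F$ is therefore at least

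$$\sigma=\frac{\sinh^2\ell-\ell^2}{(4+q^2)\sinh\ell\cosh\ell}>0 .\tag{31}$$

Third, inserting (5) in (7) gives $T+T^\dagger=FF^\dagger$. Hence ${\rm Re}\,\mu^\dagger T\mu\ge\sigma^2|\mu|^2/2$, and

$$|T\mu|\ge\tfrac12\sigma^2|\mu| .\tag{32}$$

We now distinguish three kinds of input.

*(i) $\gamma\ne0$ and $(\alpha,\beta)\ne(0,0)$.* By (8), $\langle\delta d_j^\dagger\delta d_j\rangle$ is $O(\varepsilon^2)$ for $j=1,2$ and $O(\varepsilon^4)$ for $j=3$. Equations (9), (21) and (32) give

$$\begin{aligned}
W_{12}&=-4\varepsilon^2|\gamma|^2|F_{12}|^2+O(\varepsilon^3),\\
W_{j3}&=-16\varepsilon^4|\gamma|^2|(T\mu)_j|^2+O(\varepsilon^5),\\
W_{13}+W_{23}&\le-4\varepsilon^4\sigma^4|\gamma|^2(|\alpha|^2+|\beta|^2)+O(\varepsilon^5).
\end{aligned}\tag{33}$$

For small $\varepsilon$, the pair $ab_1$ and at least one of $ab_2$ and $b_1b_2$ are entangled. The state is therefore fully entangled. Since $T$ is invertible, each $(T\mu)_j$ vanishes for only one ratio $\alpha:\beta$.

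*(ii) $\gamma\ne0$ and $\alpha=\beta=0$.* Again $W_{12}<0$, so only the cut $ab_1|b_2$ remains. Put $t_n={\rm tr}(FF^\dagger)^n>0$. From (6),

$$\langle N_1+N_2\rangle=4\varepsilon^2|\gamma|^2t_1+O(\varepsilon^3),$$

$$d_id_jd_md_n\psi=4\varepsilon^2\lambda_3^2(F_{ij}F_{mn}+F_{im}F_{jn}+F_{in}F_{jm})\psi+O(\varepsilon^3).$$

Summing the squared norms over $i,j,m,n\in\{1,2\}$, we find that the fourth factorial moment of $N_1+N_2$ is

$$48\varepsilon^4|\gamma|^4(t_1^2+2t_2)+O(\varepsilon^5).$$

For a product state, (23) would give $2\nu=\langle N_1+N_2\rangle$. The same moment would then be $12\nu^2+O(\nu^3)=48\varepsilon^4|\gamma|^4t_1^2+O(\varepsilon^5)$. The two values differ, so this cut is entangled too.

*(iii) $\gamma=0$ and $(\alpha,\beta)\ne(0,0)$.* By (7), $2\,{\rm Re}\,S_{12,12}=|F_{12}|^2>0$. The quadratic form in (10) is thus not identically zero, and it vanishes for at most two ratios $\alpha:\beta$. Likewise the leading term of $\langle d_3\rangle=\varepsilon\,\mu^TF^*\mu+O(\varepsilon^2)$ vanishes for at most two ratios. For all other ratios and small $\varepsilon$ we have $C_{12}\ne0$ and $\langle N_3\rangle>0$. The first fact settles two cuts, and (24) settles the third. For $q=0$ no in-phase input is exceptional, since both integrands then have one sign.

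**Result 3.** *Fix any $k>0$, $L>0$ and $\Delta k$, and any quantum solution. For each non-vacuum coherent input, the output is fully entangled for all sufficiently small $\Gamma>0$. The only possible exceptions have $\gamma=0$ and one of at most four ratios $\alpha:\beta$. In case (i) all three pairs are also entangled, apart from at most two ratios.*

We turn to bright fields, still with arbitrary $q$ and arbitrary phases. By Cramer's rule, $\Delta\cdot J$ and $\Delta\cdot\tilde J$ are real-analytic in $\zeta\in\mathbb C^3$. Hence

$$\Omega(\zeta)=\Delta^9\,|C_{12}|^2\big(|C_{13}|^2+|C_{23}|^2\big)$$

extends to a real-analytic function that vanishes wherever $\Delta=0$. By the degree rule, (9) and (32), it is nonzero at small inputs of kind (i). Its zero set therefore has measure zero. So does the image of this set under the smooth map from $\zeta$ to the inputs. For an input outside this image, every solution has $\Omega\ne0$.

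**Result 4.** *For every $k>0$, $L>0$ and $\Delta k$, and for almost every bright input, each solution of (11) is regular and gives a fully entangled output. This holds at arbitrary depletion, and on every branch if there are several.*

More can be said in the spontaneous case $\beta=\gamma=0$ with $q=0$. Write $x_0=x(0)>0$, and suppose that

$$(\Gamma|\alpha|/k)^2\;kL\,\tanh^3kL\le1 .\tag{34}$$

The ratio $r=y/x$ obeys $r'=1-r^2-2wr$ with $r(0)=0$. Hence $r\le\tanh z$ and $x(\ell)\le x_0\cosh\ell$. It follows that

$$2w(\ell)=2\int rxx'\,dz\le x(\ell)^2\tanh^3\ell\le1/\ell,\qquad y'=x(1-2wr)>0 .$$

We now find the signs of the $h_j$ on $(0,\ell)$. For the solution defining $h_1$ we have $\theta(\ell)=m(\ell)=0$ and $\kappa=-y(\ell)M_{11}$. This $\kappa$ is negative, because $M_{11}=\partial x(0)/\partial x(\ell)>0$. Equation (15) gives $\theta'(\ell)>0$ and

$$\theta''-2w\theta'=2\kappa y'/y^3<0 .$$

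Integrating backwards from $\ell$ shows that $\theta'>0$. Therefore $h_1=y\theta<0$.

Next take the solution with $\eta(\ell)=(y(\ell),0,1)$. It has $\kappa=0$, and (15) gives $\eta_2=y\Theta$, where

$$\Theta(z)=\int_z^\ell\exp\Big(-2\int_s^\ell w\Big)ds<\ell .$$

From $\kappa=0$ we get $\eta_1=y'\Theta+y\eta_3$, so the output of this solution is $(x_0\Theta(0),0,1)$. The solution $(x,y,2w)$ has output $(x_0,y(\ell),2w(\ell))$. By linearity,

$$\begin{aligned}
h_3&=y\Theta-x_0\Theta(0)\,h_1>0,\\
y(\ell)\,h_2&=y\,[1-2w(\ell)\Theta]-x_0[1-2w(\ell)\Theta(0)]\,h_1>0 .
\end{aligned}\tag{35}$$

Equation (16) now gives $V_{12}>0$, $V_{13}>0$ and $V_{23}<0$, so (22) holds. At fixed $\ell$ these three entries are analytic in $\varepsilon|\alpha|\in(0,\infty)$, because the solution is unique and regular. Outside the range (34) they can therefore have only isolated zeros.

Finally, at the operating point (17), Eq. (18) gives

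$$V_{13}=\sqrt2\,\Lambda>0,\qquad V_{23}=-\sqrt2\,V_{12},\qquad V_{12}=\frac{g^2\,\Xi}{(2-g)^2},\tag{36}$$

where, with $E=1/g$ and $R=p/g$,

$$\Xi=2\ell R^2-(2E-1)R+\ell(2-E).$$

Differentiate with respect to $\ell$, using $R'=E$ and $E'=\ell E$. This gives $\Xi(0)=\Xi'(0)=0$ and $\Xi''=E\Psi$, with

$$\Psi=(6+2\ell^2)R-2\ell E-2\ell-\ell^3 .$$

Here $\Psi(0)=0$. Since $R\ge\ell$ and $E\ge1$,

$$\Psi'=4\ell R+4E-2-3\ell^2\ge\ell^2+2 .$$

Hence $\Xi>0$ for all $\ell>0$, and (22) holds again. In both cases $V_{23}<0$, so (30) also gives $D_{23}<0$.

**Result 5.** *For bright fields and $\Delta k=0$, consider either the spontaneous case under (34) or the operating point (17) at any length. Then the output is fully entangled, the pairs $ab_1$, $ab_2$ and $b_1b_2$ are all entangled, and $b_1b_2$ shows intermodal antibunching. In the spontaneous case, at each length, full entanglement holds at all input powers except possibly isolated ones.*

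**Table 1.** Comparison with the first order solution.

| Phenomenon | Modes | Ref. [5] | Present work |
|---|---|---|---|
| Squeezing | $b_2$ | Not observed | Result 1, Eq. (26) |
| Higher order squeezing | $b_2$ | Not observed | Result 2 |
| Lower and higher order antibunching | $b_2$ | Not observed | Result 2 |
| Intermodal antibunching | $b_1b_2$ | Not observed | Result 5 |
| Two-mode entanglement | $ab_2$, $b_1b_2$ | Not observed | Results 3, 5 |
| Full three-mode entanglement | $a,b_1,b_2$ | Not observed | Results 3–5 |
| Nonclassicality for $\gamma=0$ | all | Not observed | Results 1–3, 5 |
| Nonclassicality at arbitrary depletion | all | Not investigated | Results 1, 2, 4, 5 |

## 5 Conclusions

The harmonic mode of the contradirectional coupler appears coherent and unentangled only at first order in the nonlinearity. For weak fields the output is fully entangled at every length and mismatch, with at most four exceptional ratios of unseeded inputs. This conclusion does not depend on how the operators are ordered. For bright fields full entanglement persists at arbitrary depletion for almost every input.

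With phase matching and in-phase inputs, the single formula (16) gives squeezing and antibunching at every power. It applies in particular when only the linear waveguide is pumped. The operating point (17) provides a closed-form example that combines complete conversion, entanglement of all pairs and unbounded squeezing.

Results 1, 2, 4 and 5 are exact statements about the linearized noise theory, and we have not bounded their corrections at finite photon number. Result 3, Eq. (26) and criterion (24) involve no linearization. As in [5], the model is lossless and stationary, with one frequency per mode. Losses, noise spectra and the temporal stability of the strongly pumped solutions remain to be studied.

## References

[1] S. L. Braunstein and P. van Loock, Rev. Mod. Phys. **77** (2005) 513.

[2] J. Peřina and J. Peřina Jr., Quantum Semiclass. Opt. **7** (1995) 849 and 863.

[3] J. Peřina Jr. and J. Peřina, in: E. Wolf (Ed.), Progress in Optics, vol. 41, Elsevier (2000) 361.

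[4] L. Mišta Jr., J. Řeháček and J. Peřina, Proc. SPIE **3820** (1999), doi:10.1117/12.353077.

[5] K. Thapliyal, A. Pathak, B. Sen and J. Peřina, Phys. Lett. A **378** (2014) 3431; arXiv:1406.0355.

[6] K. Thapliyal, A. Pathak, B. Sen and J. Peřina, arXiv:1403.6647; K. Thapliyal, arXiv:1805.07546.

[7] M. Kozierowski and R. Tanaś, Opt. Commun. **21** (1977) 229; J. Bajer and A. Miranowicz, arXiv:quant-ph/0109075.

[8] Z. Y. Ou, Phys. Rev. A **49** (1994) 2106; R.-D. Li and P. Kumar, Phys. Rev. A **49** (1994) 2157.

[9] J. Peřina Jr., C. Sibilia, D. Tricca and M. Bertolotti, arXiv:quant-ph/0405051; J. Peřina Jr., O. Haderka, C. Sibilia, M. Bertolotti and M. Scalora, arXiv:0708.2224.

[10] D. Barral, K. Bencheikh, V. D'Auria, S. Tanzilli, N. Belabas and J. A. Levenson, arXiv:1805.07959.

[11] D. Barral, K. Bencheikh, P. J. Olver, N. Belabas and J. A. Levenson, arXiv:1901.04897.

[12] M. S. M. Hanapi, A.-B. M. A. Ibrahim, R. Julius, P. K. Choudhury and H. Eleuch, EPJ Quantum Technol. **11** (2024) 51; M. S. M. Hanapi, A.-B. M. A. Ibrahim, R. Julius and P. K. Choudhury, Math. Model. Comput. **12** (2025) 540.

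[13] A. Luis and J. Peřina, Quantum Semiclass. Opt. **8** (1996) 39.

[14] C. K. Hong and L. Mandel, Phys. Rev. Lett. **54** (1985) 323.

[15] M. Hillery, Phys. Rev. A **36** (1987) 3796.

[16] C. T. Lee, Phys. Rev. A **41** (1990) 1721.

[17] M. Hillery and M. S. Zubairy, Phys. Rev. Lett. **96** (2006) 050503.

[18] R. Simon, Phys. Rev. Lett. **84** (2000) 2726.

[19] M. Hillery, Phys. Rev. A **31** (1985) 338.

[20] D. A. Raikov, Izv. Akad. Nauk SSSR Ser. Mat. **2** (1938) 91.
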